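\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}
\newcommand{\PH}{\mathcal{PH}^1_\omega(M)}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\Large \bf A direct proof that zero integrated Lyapunov\\[3pt]
exponents can be removed}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Liang, Sun and Yang showed that a conservative partially hyperbolic
diffeomorphism can be $C^1$-perturbed so that none of its integrated
Lyapunov exponents vanishes. In this paper we give a direct proof which
needs neither the density of accessibility nor the Bochi--Viana theorem.
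The first is replaced by a single oscillating shear, and the second by
Franks' lemma and a minimization argument.
\end{abstract}

\section{Introduction}

The theory of nonuniformly hyperbolic systems starts from the assumption
that no Lyapunov exponent is zero. One would therefore like to know when
this can be arranged by a small perturbation.

Shub and Wilkinson \cite{SW} removed the zero center exponent of a skew
product over an Anosov map. Baraviera and Bonatti \cite{BB} localized their
argument and changed the sum of the integrated exponents along any bundle of
a dominated splitting. Bochi, Fayad and Pujals \cite{BFP} passed from sums to
individual exponents for stably ergodic maps, using the theorem of Bochi and
Viana \cite{BV} to make the exponents in each bundle almost equal. Liang, Sun
and Yang \cite{LSY} carried out this plan for all conservative partially
hyperbolic maps. In place of ergodicity they used dense orbits, obtained from
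the accessibility theorem of Dolgopyat and Wilkinson \cite{DW}. Their result
now also follows from the generic dichotomy of Avila, Crovisier and Wilkinson
\cite{ACW}, of which J.~Rodriguez Hertz \cite{RH} has announced a stable
version, or from \cite{BB,BV} and the recent preprint of Tang and Li
\cite{TL} on generic ergodicity. All these routes go through \cite{BV} and at
least one further substantial perturbation theorem. We keep the plan of
\cite{BFP,LSY}, but prove directly every perturbation statement it needs.

Let $M$ be a compact Riemannian manifold without boundary, of dimension
$d\geq2$, with a smooth volume $\omega$ of total mass one. Let
$\Diff^1_\omega(M)$ be the Baire space of $C^1$ diffeomorphisms preserving
$\omega$. For $f$ in this space, let
$\lambda_1(f,x)\geq\dots\geq\lambda_d(f,x)$ be the Lyapunov exponents,
repeated according to multiplicity. The {\bf integrated exponents} are
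$$L_j(f)=\int_M\lambda_j(f,x)\,d\omega(x),\qquad 1\leq j\leq d.$$

A $Df$-invariant splitting $TM=E\oplus F$ is {\em dominated of index $p$} if
$0<\dim E=p<d$ and, for some $m\geq1$,
\begin{equation}\label{dom}
\|Df^m w\|\leq\tfrac12\|Df^m v\|
\quad\mbox{for all $x$ and all unit vectors } v\in E(x),\ w\in F(x).
\end{equation}
We call $f$ {\em partially hyperbolic} if it has an invariant splitting
$TM=E^u\oplus E^c\oplus E^s$ such that $E^u\neq0$ is uniformly expanded,
$E^s\neq0$ is uniformly contracted, and both $E^u\oplus(E^c\oplus E^s)$ and
$(E^u\oplus E^c)\oplus E^s$ are dominated. These maps form an open set
$\PH\subset\Diff^1_\omega(M)$. The following is the main theorem of
\cite{LSY}.

\begin{Thm}\label{main}
Every neighborhood $\cU\subset\PH$ of any $f\in\PH$ contains a
diffeomorphism $g$ such that
$$\int_M\lambda_j(g,x)\,d\omega(x)\neq0,\qquad 1\leq j\leq d.$$
\end{Thm}

The proof gives a whole open set of such $g$, and $M$ need not be connected.
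Two observations make it short.

The first is that accessibility is more than we need. It suffices to rule out
a proper closed set made of strong stable and strong unstable leaves. By
Baire's theorem we may suppose that this set varies continuously with the
map. We touch it with a ball, and one shear near the point of contact
produces a path with two legs which enters the ball. No center disks and no
topological argument for exact accessibility are required.

The second concerns the lowering of exponents. In \cite{BV} the perturbation
must succeed for most points of a tower, and this is the purpose of the
nested rotations constructed there. We let it fail for all but a tiny fixed
proportion of the points, so that Franks' lemma is enough. A tiny fixed gain
is already a contradiction if we start from an almost minimizing map.

We have not found these two arguments in the literature. The ideas they
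borrow are credited where they are used.

\section{Proof of Theorem \ref{main}}

Put $\Lambda_p=L_1+\dots+L_p$, so that $\Lambda_0=\Lambda_d=0$ and
$\Lambda_p\geq0$. Besides the theorem of Oseledets, we use the following
standard facts.

\begin{itemize}
\item[(F1)] One has (see \cite{Ar})
$$\Lambda_p(f)=\lim_n\frac1n\int\log\|\wedge^pDf^n\|\,d\omega
=\inf_n\frac1n\int\log\|\wedge^pDf^n\|\,d\omega.$$
So each $\Lambda_p$ is upper semicontinuous, and the points where all the
$L_j$ are continuous form a residual set. We call them {\em continuity
points}.

\item[(F2)] Dominated splittings are continuous, persist under perturbation
and depend continuously on the map. Those of different indices are nested
(see \cite[Appendix B]{BDV}). If $E\oplus F$ is dominated of index $p$, then
$\Lambda_p(f)=\int\log|\det Df|_E|\,d\omega$, so $\Lambda_p$ is continuous
near $f$.

\item[(F3)] The bundles $E^u$ and $E^s$ are tangent to foliations $W^u$ and
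$W^s$, whose local leaves depend continuously on the point and on the map
\cite{HPS}. For a $C^2$ map they are absolutely continuous \cite{BP}. In
particular, a measurable union of leaves which is null near a point is null
near every point of the leaf through it.

\item[(F4)] The $C^\infty$ maps are dense in $\Diff^1_\omega(M)$
(Avila \cite{Av}).
\end{itemize}

Let $\cP\subset\PH$ be the open set of maps which permute the components of
$M$ transitively. For connected $M$ it is all of $\PH$. The theorem rests on
three propositions, proved in Section 3.

\begin{Prop}\label{dense}
For a residual set of $f\in\cP$, almost every orbit is dense in $M$.
\end{Prop}

\begin{Prop}\label{equal}
Let $f\in\cP$ be a continuity point and $0<p<d$. If $f$ has no dominated
splitting of index $p$, then $L_p(f)=L_{p+1}(f)$.
\end{Prop}

\begin{Prop}\label{move}
Let $f\in\cP$ and $0\leq a<b\leq d$ with $(a,b)\neq(0,d)$. Suppose that each
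of $a,b$ is $0$, $d$, or the index of a dominated splitting of $f$. Then
$\Lambda_b-\Lambda_a$ is not constant on any neighborhood of $f$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{main}]
First let $f\in\cP$. We may take $\cU$ open and contained in $\cP$. Given
real numbers $t_1,\dots,t_d$, we find a continuity point $g\in\cU$ with
$L_j(g)\neq t_j$ for all $j$.

Replace $\cU$ by a small neighborhood of one of its elements having as many
dominated splittings as possible. Then the set $I$ of indices of dominated
splittings is the same for all maps in $\cU$, and it is not empty. Let $a<b$
be consecutive elements of $I\cup\{0,d\}$. The function
$A_{ab}=(\Lambda_b-\Lambda_a)/(b-a)$ is continuous on $\cU$ by (F2), and
nowhere locally constant by Proposition \ref{move}. Hence it avoids
$t_1,\dots,t_d$ on an open and dense subset of $\cU$. Choose a continuity
point $g$ in the intersection of these finitely many subsets. By Proposition
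\ref{equal},
$$L_j(g)=A_{ab}(g)\neq t_j\qquad\mbox{for } a<j\leq b.$$

In general, let $M_1$ be the union of the components in one cycle of $f$. We
can perturb $f$ independently on $M_1$ and on $M\setminus M_1$. On
$M\setminus M_1$ move it to a continuity point. On $M_1$ apply the previous
case, with $t_j$ the value which would make the total integral vanish. The
resulting $g$ is a continuity point with all $L_j(g)\neq0$, and so the maps
near $g$ also satisfy the conclusion.
\end{proof}

{\bf Remark.} As statements, the three propositions are known. The first
follows from \cite{DW,BDP,Av}, the second from the first and \cite{BV}, and
the third is essentially the theorem of \cite{BB}. Fact (F4) serves only to
apply absolute continuity. The route through accessibility needs such a step
as well, since the dense orbits of \cite{BDP} are obtained for maps smoother
than $C^1$.

\section{Proofs of Propositions \ref{dense}--\ref{move}}

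All perturbations have the form $h\circ f$, with $h$ smooth and conservative.
In all charts $\omega$ is Lebesgue measure. The distance $\angle(P,P')$
between two subspaces in a chart is the norm of the difference of their
orthogonal projections. An unstable leaf contains at most one periodic point,
so every unstable leaf contains nonperiodic points.

\subsection{Perturbations near a nonperiodic point}

If the support of $h$ has a long return time, the dominating bundle is tilted
by $Dh$ and the dominated one is almost unchanged. This principle is used in
both \cite{BB} and \cite{DW}.

\begin{Lem}\label{tilt}
Let $E_f\oplus F_f$ be a dominated splitting of $f$, and fix a chart centered
at a nonperiodic point $x_0$. There is $\eps_0>0$ such that, given $\tau>0$,
every small enough open ball $B$ centered at $x_0$ has the following
property. Let $0<\eps\leq\eps_0$, and let $h$ be supported in $B$, with
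$\|Dh-I\|\leq\eps$ and with $\sup|h(x)-x|$ small enough in terms of $\eps$.
Then the splitting of $g=h\circ f$ satisfies, for all $x\in B$,
$$\angle\big(Dh^{-1}E_g(hx),E_f(x)\big)\leq\tau\eps,\qquad
\angle\big(F_g(x),F_f(x)\big)\leq\tau\eps.$$
\end{Lem}

\begin{proof}
By domination, $Df^k$ contracts the distance to $E_f$ exponentially in $k$,
for all subspaces in a fixed neighborhood of $E_f$. The same holds for
$Df^{-k}$ and $F_f$. For small $\eps_0$, (F2) puts all the subspaces below in
these neighborhoods. Given $0<\theta\leq1/2$, take $B$ so small that every
return to $B$ is long enough to contract by the factor $\theta$. Once
$\sup|h(x)-x|$ is small, applying $Dh^{\pm1}$ to a subspace changes its
distance to $E_f$ or $F_f$ by at most $C\eps$, where $C$ is an absolute
constant.

Put $a=\sup_B\angle(E_g,E_f)$ and $b=\sup_B\angle(F_g,F_f)$. If $x\in B$ and
$x'=f^kx$ is its first return to $B$, invariance gives
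$$Dh^{-1}E_g(hx')=Df^kE_g(x),\qquad F_g(x)=Df^{-k}Dh^{-1}F_g(hx').$$
By recurrence, the points $x$ and the points $x'$ are both dense in $B$. So
the first distance in the statement is at most $\theta a$ throughout $B$, and
$$a\leq\theta a+C\eps,\qquad b\leq\theta(b+C\eps).$$
Hence $\theta a$ and $b$ are at most $2C\theta\eps$. Choose $\theta$ with
$2C\theta\leq\tau$.
\end{proof}

\subsection{The proof of Proposition \ref{dense}}

Fix an open ball $V$, contained in a component $M_0$ of $M$. We work in an
open subset of $\cP$ on which the partially hyperbolic splitting varies
continuously. Let $S(g)$ be the set of points of $M_0$ which cannot be joined
to $V$ by finitely many arcs in leaves of $W^u_g$ and $W^s_g$. It is a union
of leaves of each foliation. By (F3), the set $\{(g,x):x\in S(g)\}$ is
closed. So $S$ is upper semicontinuous, and $S(g)=\emptyset$ is an open
condition.

\begin{Lem}\label{shear}
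The maps $g$ with $S(g)=\emptyset$ are dense.
\end{Lem}

Testing a closed set by an exterior ball is a device familiar from Bony's
maximum principle \cite{Bo}.

\begin{proof}
Suppose that $S\neq\emptyset$ on an open set. By semicontinuity and Baire's
theorem, this set contains a map $f$ at which $S$ is continuous for the
Hausdorff distance.

\smallskip
{\em The touching ball.} As $M_0$ is connected, $S(f)$ has nonempty boundary.
By (F3) the boundary is a union of unstable leaves, so it contains a
nonperiodic point $x_0$. Take a chart at $x_0$ and a ball $B$ as in Lemma
\ref{tilt}, with $\tau=1/200$, for the two splittings
$E^u\oplus(E^c\oplus E^s)$ and $(E^u\oplus E^c)\oplus E^s$. We use the
Euclidean metric of this chart.

Pick $y\notin S(f)$ very near $x_0$, and a point $x\in S(f)$ nearest to $y$.
Then $x\in B$. After replacing $y$ by the midpoint of $[y,x]$, the point $x$
is the only nearest point. The vector $e_1=(x-y)/|x-y|$ is orthogonal to
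$E^u_f(x)$ and $E^s_f(x)$, because the two leaves through $x$ lie in $S(f)$.
Take a unit vector in each of these two spaces, with nonnegative inner
product, and let $e_2$ be their normalized sum. Then $e_2\perp e_1$, and
$e_2$ has inner product at least $1/\sqrt2$ with both vectors. Let
$\xi_1,\dots,\xi_d$ be orthonormal coordinates whose first two axes are
$e_1,e_2$.

\smallskip
{\em The shear.} Let $0\leq\chi\leq1$ be smooth, supported in $B$ and equal
to $1$ near $x$. Let $h$ be the time-one map of the divergence-free field
$$(\partial_2\Phi,-\partial_1\Phi,0,\dots,0),\qquad
\Phi=\eps r^2\chi(\xi)\sin(\xi_2/r),$$
and put $g=h\circ f$. For small $\eps$ and $r$ we have $\|Dh-I\|\leq2\eps$
and $\sup|h(\xi)-\xi|=O(r)$. On a fixed neighborhood of $x$,
$$h(\xi)=\xi+\eps r\cos(\xi_2/r)\,e_1.$$

Let $z\in S(g)$ be nearest to $y$, and put $n=(z-y)/|z-y|$. By the continuity
of $S$ at $f$, the point $z$ tends to $x$ as $g\to f$. We can therefore fix
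$\eps$ so small that the following holds for all small $r$. The point $z$
lies well inside the neighborhood above, $|z-y|\geq|x-y|/2$ and
$\langle n,e_1\rangle\geq1/2$. Moreover there are unit vectors
$w^u\in E^u_f(z)$ and $w^s\in E^s_f(z)$ whose $e_2$-components have absolute
value at least $2/3$. Choose their signs so that $\langle n,w^u\rangle\leq0$
and $\langle n,w^s\rangle\leq0$. We now let $r\to0$.

\smallskip
{\em The path.} Within distance $O(r)$ of $z$, Lemma \ref{tilt} shows that
the tangent spaces of the foliations $W^s_g$ and $h^{-1}W^u_g$ are
$3\tau\eps$-close to $E^s_f(z)$ and $E^u_f(z)$ respectively. Project $w^s$
and $w^u$ orthogonally to these tangent spaces, and follow integral curves of
the resulting continuous fields inside the leaves. Along such a curve $\xi_2$
is monotone with speed at least $1/2$. Hence, within time $4\pi r$, the
function $\cos(\xi_2/r)$ takes both values $\pm1$, while
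$\langle n,\cdot\rangle$ increases by at most $12\pi\tau\eps r$.

Go from $z$ along $W^s_g(z)$ to a point $z_1$ where the cosine is $1$. Then
go from $h^{-1}z_1=z_1-\eps re_1$ along $h^{-1}W^u_g(z_1)$ to a point $z'$
where the cosine is $-1$. The point $z_2=hz'=z'-\eps re_1$ lies on
$W^u_g(z_1)$, hence in $S(g)$. It satisfies $|z_2-z|=O(r)$ and
$$\langle n,z_2-z\rangle\leq24\pi\tau\eps r-2\eps r\langle n,e_1\rangle
\leq-\eps r/2.$$
Thus $|z_2-y|^2\leq|z-y|^2-\eps r|z-y|+O(r^2)$. For small $r$ this
contradicts the choice of $z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
What remains is Brin's form of the Hopf argument \cite{Br,BDP}. By Lemma
\ref{shear} and (F4), the smooth maps $g$ with $S(g)=\emptyset$ are dense.
Take one of them, and a continuous function $\varphi\geq0$ which is positive
exactly on $V$. Let $Y^+$ and $Y^-$ be the sets where the forward and the
backward Birkhoff averages of $\varphi$ tend to zero. They are unions of
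stable and of unstable leaves, respectively. By Birkhoff's theorem they agree
almost everywhere, and $\int_{Y^+}\varphi\,d\omega=0$. So the largest open
set in which they are null contains $V$. By (F3) this open set is a union of
leaves of each foliation, so it contains $M_0$. Being invariant, it is all of
$M$. Hence almost every orbit of $g$ visits $V$.

The volume of the set of points whose orbits miss $V$ is
$$\inf_N\ \omega\Big(\bigcap_{|i|\leq N}g^i(M\setminus V)\Big),$$
which is upper semicontinuous in $g$. It therefore vanishes on a dense
$G_\delta$ subset of $\cP$. Now let $V$ run through a countable basis.
\end{proof}

\subsection{The proof of Proposition \ref{equal}}

Following Ma\~n\'e \cite{M}, Bochi \cite{B} and Bochi--Viana \cite{BV}, we
lower $\Lambda_p$ by sending a fast direction to a slow one in the middle of
a tower. Our only tool for doing so is the conservative Franks lemma
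(compare \cite{BDPu}).

\begin{Lem}\label{franks}
There is $\beta\in(0,1)$, and for each $\eps>0$ there is $\delta\in(0,1)$,
with the following property. If $R\in SL(T_xM)$ and $\|R-I\|\leq\delta$, then
for all small $r$ there is a conservative $h$, supported in $B(x,r)$ and
$\eps$-close to the identity in the $C^1$ distance, which equals $R$ on
$B(x,\beta r)$ in a chart centered at $x$ and independent of $r$.
\end{Lem}

\begin{proof}
The traceless matrices have a basis whose elements, viewed as vector fields,
are Hamiltonian in one coordinate plane. Multiply their Hamiltonians by a
fixed bump function. This assigns to each traceless $A$, linearly, a
divergence-free field supported in the unit ball and equal to $A$ on the ball
of radius $1/2$. Take its time-one map for $A=\log R$, rescale it, and
transfer it to $M$ by a fixed finite atlas.
\end{proof}

\begin{proof}[Proof of Proposition \ref{equal}]
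Suppose that $L_p(f)>L_{p+1}(f)$. Let $\rho_g(x)$ be the distance between the
$1$-jets of $g$ and $f$ at $x$. Since $f$ is a continuity point, there are
$\eta,\gamma>0$ and $K>1$ such that the ball
$\cB=\{g\in\Diff^1_\omega(M):\max\rho_g<2\eta\}$ lies in $\cP$ and
$$L_p(g)-L_{p+1}(g)>2\gamma,\qquad\|Dg^{\pm1}\|\leq K
\qquad\mbox{for all } g\in\cB.$$
Fix $\eps$ such that $\rho_{h\circ g}(x)<2\eta$ whenever $\rho_g(x)<\eta$ and
$h$ is $\eps$-close to the identity. Take $\beta,\delta$ from Lemma
\ref{franks}. Fix $\alpha>0$ much smaller than $\delta$, and $m$ with
$(1+\alpha)^m\geq2/\alpha^2$.

\smallskip
{\em Step 1. Switches.} Call $z$ a {\em switch} of length $\ell$ for $g$ if,
for all subspaces $E,F\subset T_zM$ of dimensions $p$ and $d-p$, there are a
time $0<t\leq\ell-m$ and unit vectors $v\in Dg^tE$, $w\in Dg^tF$ with
$$\|Dg^mw\|>\tfrac12\|Dg^mv\|.$$
This condition involves $Dg$ only at $z,\dots,g^{\ell-1}z$. It is open in
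$(g,z)$, by compactness of the Grassmannians.

The map $f$ has a switch of some length. Otherwise, by compactness again,
each $T_xM$ contains a pair $(E,F)$ whose iterates satisfy (\ref{dom}) along
the whole orbit of $x$. Such a pair is complementary. It is also unique.
Indeed, let $(E',F')$ be another one with $F'\neq F$. Under forward iteration
a vector of $F'\setminus F$ would grow exponentially faster than a vector of
$F\setminus F'$, and conversely, which is absurd. Backward iteration gives
$E'=E$. These pairs would thus form a dominated splitting of index $p$. We
fix a length $\ell$ for which $f$ has a switch.

Now let $z$ be a switch for $g$, and let $E\subset T_zM$ and
$F\subset T_{g^\ell z}M$ have dimensions $p$ and $d-p$. We claim that there
are $R_i\in SL(T_{g^iz}M)$ with $\|R_i-I\|\leq\delta$ such that
\begin{equation}\label{flip}
T=R_\ell\,Dg\cdots R_2\,Dg\,R_1\,Dg\quad\mbox{satisfies}\quad TE\cap F\neq0.
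\end{equation}
Put $F_i=Dg^{i-\ell}F$, and take $t,v,w$ for the pair $(E,F_0)$. Let
$R_t=I\pm\alpha\langle\cdot,v\rangle w$. For $t<i\leq t+m$, let $R_i$ be
multiplication by $1+\alpha$ on $F_i$ and the identity on $F_i^\perp$. Let
the other $R_i$ be the identity. At time $t+m$ the image of $v$ is
$$u=u_0\pm\alpha(1+\alpha)^mDg^mw,\qquad\mbox{where } u_0\in Dg^mv+F_{t+m}$$
does not depend on the sign. So $\dist(u,F_{t+m})\leq\|Dg^mv\|$, while for
one of the signs
$$\|u\|\geq\alpha(1+\alpha)^m\|Dg^mw\|>\|Dg^mv\|/\alpha.$$
Compose $R_{t+m}$ with a rotation of angle $O(\alpha)$ taking $u$ into
$F_{t+m}$. Finally, multiply each $R_i$ by a scalar $1+O(\alpha)$ to make its
determinant one. This proves (\ref{flip}).

\smallskip
{\em Step 2. An almost minimizing map.} For $g\in\cB$, let $W(g)$ be the open
set of switches $z$ such that $\rho_g(g^iz)<\eta$ for $0\leq i<\ell$. The set
$$\cC=\{g\in\cB:W(g)\neq\emptyset\}$$
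is open and contains $f$. Define
$$\mu=\frac{\gamma}{2\log K},\qquad c=\frac14(\beta K^{-2\ell})^d,\qquad
\kappa=\frac{c\gamma\mu}{36}.$$
By (F1) and Proposition \ref{dense}, there is $g\in\cC$ for which almost
every orbit is dense and $\Lambda_p(g)<\inf_{\cC}\Lambda_p+\kappa$. We shall
reach a contradiction by finding $\tilde g\in\cC$ with
$\Lambda_p(\tilde g)\leq\Lambda_p(g)-\kappa$.

Choose $k$ so that $\psi=\frac1k\log\|\wedge^pDg^k\|$ satisfies
$\int\psi\,d\omega\leq\Lambda_p(g)+\kappa$. Averaging over the $k$ ways of
cutting an orbit into blocks of length $k$, we get
\begin{equation}\label{psi}
\log\|\wedge^pDg^n(x)\|\leq\sum_{i=0}^{n-1}\psi(g^ix)+C_0
\qquad\mbox{for all } x \mbox{ and } n\geq1.
\end{equation}
The constants $C_0,C_1,C_2$ may depend on $g$ and $k$, but not on the large
integer $N\geq\ell$ introduced next.

\smallskip
{\em Step 3. The tower.} Let $G$ be the open set of $z\in W(g)$ such that the
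singular values $s_1\geq\dots\geq s_d$ of both
$$P_z=Dg^N(g^{-N}z)\quad\mbox{and}\quad Q_z=Dg^N(g^\ell z)$$
satisfy $s_{p+1}<e^{-\gamma N}s_p$. The invariant set
$X=\{x:\lambda_p(g,x)-\lambda_{p+1}(g,x)>\gamma\}$ has volume greater than
$\mu$, because the gap is at most $2\log K$ and its integral exceeds
$2\gamma$. Since almost every orbit is dense, the iterates of $X\cap W(g)$
cover almost all of $X$, and finitely many of them already cover a volume
greater than $\mu$. By the theorem of Oseledets, the volume of
$(X\cap W(g))\setminus G$ tends to zero as $N\to\infty$. So for large $N$,
$$\omega\Big(\bigcup_{|i|\leq N}g^iG\Big)>\mu.$$

Almost all of $G$ is covered by countably many open subsets, each disjoint
from its first $3N$ iterates. Go through them in order, each time keeping the
points which are not within $3N$ iterates, forward or backward, of a point
kept earlier. We obtain a Borel set $Z\subset G$, disjoint from its first
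$3N$ iterates, such that $\bigcup_{|i|\leq3N}g^iZ$ covers almost all of $G$.
Then $(8N+1)\,\omega(Z)>\mu$, and so
\begin{equation}\label{size}
\omega(Z)>\frac{\mu}{9N}.
\end{equation}
Fix $y\in W(g)$. Remove its orbit from $Z$, pass to a large compact subset,
and then to a small neighborhood of that subset. We may thus assume that
$Z\subset G$ is open, is disjoint from its first $3N$ iterates, satisfies
(\ref{size}), and contains no $g^iy$ with $|i|\leq\ell$.

\smallskip
{\em Step 4. The perturbation.} Let $z\in Z$, $P=P_z$ and $Q=Q_z$. Let $E$ be
spanned by the $p$ longest axes of the image of the unit ball under $P$. Let
$F$ be spanned by the $d-p$ singular directions least expanded by $Q$. Take
$R_i$ and $T$ from (\ref{flip}), and let $\pi,\pi'$ be the orthogonal
projections onto $E$ and $F^\perp$. Replacing $P$ by $\pi P$ changes
$\wedge^pP$ by at most $e^{-\gamma N}\|\wedge^pP\|$, and likewise for $Q$ and
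$Q\pi'$. Since $Q\pi'T\pi P$ has rank less than $p$, it follows that
\begin{equation}\label{gain}
\|\wedge^p(QTP)\|\leq
2e^{-\gamma N}\|\wedge^pQ\|\,\|\wedge^pT\|\,\|\wedge^pP\|.
\end{equation}

Take a small closed ball $B\subset Z$ with center $z$ and radius $r$. For
$1\leq i\leq\ell$, realize $R_i$ by Lemma \ref{franks} in
$B(g^iz,K^{-\ell}r)\subset g^iB$. Let $h$ be the product of these maps, whose
supports are disjoint, and put $\tilde g=h\circ g$. Then $\tilde g\in\cB$,
because $g$ is changed only where $\rho_g<\eta$. In particular $\tilde g$ is
$K$-Lipschitz. So the points of $B^*=B(z,\beta K^{-2\ell}r)$ pass through the
linear part of $h$ at each of the next $\ell$ steps. Hence
$D\tilde g^{\,2N+\ell}$ tends to $QTP$ uniformly on $g^{-N}B^*$ as $r\to0$.
By (\ref{gain}), and (\ref{psi}) applied to $P$ and $Q$, for all small $r$ we
have
\begin{equation}\label{pass}
\log\|\wedge^pD\tilde g^{\,2N+\ell}(x)\|\leq
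\sum_{i=0}^{2N+\ell-1}\psi(\tilde g^{\,i}x)+C_1-\gamma N,
\qquad x\in g^{-N}B^*.
\end{equation}

By Vitali's theorem, finitely many disjoint balls $B$ of this kind cover half
of the volume of $Z$. From now on $\tilde g$ denotes the result of making all
the corresponding perturbations. They do not interfere, because the sets
$g^iB$, $-N\leq i\leq N+\ell$, are pairwise disjoint as $i$ and $B$ vary. If
the radii are small, the union $Z^*$ of the balls $B^*$ has
$\omega(Z^*)\geq c\,\omega(Z)$. As before $\tilde g\in\cB$. Also
$\tilde g=g$ near $y,\dots,g^{\ell-1}y$, so $y\in W(\tilde g)$. Thus
$\tilde g\in\cC$.

\smallskip
{\em Step 5. The gain.} From a long orbit segment of $\tilde g$, cut out the
passage of length $2N+\ell$ around each visit to $Z^*$, and the $\ell$ steps
after each visit to $Z\setminus Z^*$. To the former apply (\ref{pass}), and
to the latter the bound $K$. The remaining pieces are orbit segments of $g$,
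at most one more in number than the visits to $Z$, and (\ref{psi}) applies to
them. We obtain
$$\log\|\wedge^pD\tilde g^{\,n}(x)\|\leq\sum_{i=0}^{n-1}
\big(\psi+C_2\mathbf 1_Z-\gamma N\mathbf 1_{Z^*}\big)(\tilde g^{\,i}x)+O(1).$$
The last term accounts for the two ends and is bounded independently of $x$
and $n$. Integrate, divide by $n$ and let $n\to\infty$. This gives
$$\Lambda_p(\tilde g)\leq\Lambda_p(g)+\kappa-(c\gamma N-C_2)\,\omega(Z).$$
If $N$ was chosen with $c\gamma N\geq2C_2$, then (\ref{size}) shows that the
subtracted term is at least $c\gamma\mu/18=2\kappa$. Hence
$\Lambda_p(\tilde g)\leq\Lambda_p(g)-\kappa$, the desired contradiction.
\end{proof}

\subsection{The proof of Proposition \ref{move}}

This is the argument of Baraviera and Bonatti \cite{BB}. With Lemma
\ref{tilt} at hand it takes only a few lines.

\begin{proof}[Proof of Proposition \ref{move}]
Let $J=\{a,b\}\setminus\{0,d\}$ and fix $q\in J$. Choose a chart centered at
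a nonperiodic point such that, for each $p\in J$, the splitting of index $p$
at the origin is $\mathbb R^p\oplus\mathbb R^{d-p}$.

Let $H$ rotate the coordinates $(x_q,x_{q+1})$ through the angle $\chi(|x|)$.
Here $\chi\not\equiv0$ is smooth, as $C^1$-small as we wish, and compactly
supported in $(0,1)$. Then $H$ preserves volume. Let $\Delta_p$ be the
leading $p\times p$ minor of $DH$. Since $H$ changes only two coordinates,
$\Delta_p=1$ for $p\neq q$, and $\Delta_q=\partial H_q/\partial x_q$. As
$H_q-x_q$ is compactly supported and not zero, $\Delta_q$ has mean one on the
unit ball and is not constant. By Jensen's inequality,
$\int\log\Delta_q\,dx<0$.

Put $h(x)=rH(x/r)$ in the chart and $g=h\circ f$. Let $E\oplus F$ be the
splitting of index $p\in J$. Measure volume on each $p$-plane transverse to
$F_f$ by projecting it to $E_f$ along $F_f$. This gives a continuous volume
on $E_g$, so it can be used to compute $\Lambda_p(g)$ in (F2). With this
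convention $Df$ has the same Jacobian on all such planes at a given point.
Therefore
$$\Lambda_p(g)-\Lambda_p(f)=\int\log j(x)\,d\omega(x),$$
where $j(x)$ is the Jacobian of $Dh(x)$ on the plane $Dh^{-1}E_g(hx)$.
Outside the ball of radius $r$ we have $j=1$. Inside it, Lemma \ref{tilt}
shows that this plane tends uniformly to $\mathbb R^p\times\{0\}$ as $r\to0$,
so that $j(x)=\Delta_p(x/r)+o(1)$. Hence
$$\Lambda_p(g)-\Lambda_p(f)=r^d\Big(\int\log\Delta_p\,dx+o(1)\Big),
\qquad p\in J.$$
Since $\Lambda_0$ and $\Lambda_d$ vanish, $\Lambda_b-\Lambda_a$ changes by
$\pm r^d\big(\int\log\Delta_q\,dx+o(1)\big)$. This is not zero for small $r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} L. Arnold, {\em Random Dynamical Systems}, Springer, 1998.

\bibitem{Av} A. Avila, On the regularization of conservative maps,
{\em Acta Math.} 205 (2010), 5--18.

\bibitem{ACW} A. Avila, S. Crovisier and A. Wilkinson, Diffeomorphisms with
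positive metric entropy, {\em Publ. Math. IH\'ES} 124 (2016), 319--347.

\bibitem{BB} A. Baraviera and C. Bonatti, Removing zero Lyapunov exponents,
{\em Ergodic Theory Dynam. Systems} 23 (2003), 1655--1670.

\bibitem{B} J. Bochi, Genericity of zero Lyapunov exponents,
{\em Ergodic Theory Dynam. Systems} 22 (2002), 1667--1696.

\bibitem{BFP} J. Bochi, B. Fayad and E. Pujals, A remark on conservative
diffeomorphisms, {\em C. R. Math. Acad. Sci. Paris} 342 (2006), 763--766.

\bibitem{BV} J. Bochi and M. Viana, The Lyapunov exponents of generic
volume-preserving and symplectic maps, {\em Ann. of Math.} 161 (2005),
1423--1485.

\bibitem{BDPu} C. Bonatti, L. J. D\'{\i}az and E. Pujals, A $C^1$-generic
dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many
sinks or sources, {\em Ann. of Math.} 158 (2003), 355--418.

\bibitem{BDV} C. Bonatti, L. J. D\'{\i}az and M. Viana, {\em Dynamics Beyond
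Uniform Hyperbolicity}, Springer, 2005.

\bibitem{Bo} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et
unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques
d\'eg\'en\'er\'es, {\em Ann. Inst. Fourier} 19 (1969), 277--304.

\bibitem{Br} M. Brin, Topological transitivity of one class of dynamic
systems and flows of frames on manifolds of negative curvature,
{\em Funct. Anal. Appl.} 9 (1975), 8--16.

\bibitem{BP} M. Brin and Ya. Pesin, Partially hyperbolic dynamical systems,
{\em Math. USSR-Izv.} 8 (1974), 177--218.

\bibitem{BDP} K. Burns, D. Dolgopyat and Ya. Pesin, Partial hyperbolicity,
Lyapunov exponents and stable ergodicity, {\em J. Stat. Phys.} 108 (2002),
927--942.

\bibitem{DW} D. Dolgopyat and A. Wilkinson, Stable accessibility is $C^1$
dense, {\em Ast\'erisque} 287 (2003), 33--60.

\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub, {\em Invariant Manifolds},
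Lecture Notes in Math. 583, Springer, 1977.

\bibitem{LSY} C. Liang, W. Sun and J. Yang, Some results on perturbations to
Lyapunov exponents, arXiv:1011.5299.

\bibitem{M} R. Ma\~n\'e, Oseledec's theorem from the generic viewpoint,
{\em Proc. Internat. Congress of Mathematicians (Warsaw, 1983)}, 1269--1276.

\bibitem{RH} J. Rodriguez Hertz, A $C^1$-generic dichotomy: zero Lyapunov
exponents or stable ergodicity, arXiv:2612.45457.

\bibitem{SW} M. Shub and A. Wilkinson, Pathological foliations and removable
zero exponents, {\em Invent. Math.} 139 (2000), 495--508.

\bibitem{TL} D. Tang and Z. Li, Generic ergodicity of volume-preserving $C^1$
diffeomorphisms, arXiv:2612.44215.

\end{thebibliography}
\end{document}
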